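\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ff}{\mathcal F}
\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prb}{Problem}

\title[Perfect matchings in partite hypergraphs]{Vertex degrees and perfect matchings in partite hypergraphs of arbitrary uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a $k$-partite $k$-graph with parts of size $n$. Daykin and H\"aggkvist proved in 1981 that it has a perfect matching if all vertex degrees are at least $(1-1/k)n^{k-1}$. Aharoni, Georgakopoulos and Spr\"ussel asked whether $1-1/k$ may be replaced by $1-1/e$, which would be best possible.

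We answer this in the affirmative for every $k$ and every $n\ge n_0$, where $n_0$ is an absolute constant. It follows that a single constant smaller than $1$ works for all $n$ and $k$. We also prove a stability theorem that is uniform in $k$.
\end{abstract}
\maketitle

\section{Introduction}

Let $V_1,\ldots,V_k$ be disjoint $n$-element sets of vertices, $k\ge2$. We call $V=V_1\times\dots\times V_k$ a {\it box} with {\it parts} $V_i$. Its elements are {\it words}, and we treat them as $k$-sets. A {\it $k$-partite $k$-graph} is a family $\ff\subset V$, and a {\it perfect matching} of $\ff$ consists of $n$ pairwise disjoint members. We normalize sizes and degrees:
$$\mu(\ff):=\frac{|\ff|}{n^k},\qquad d_\ff(v):=\frac{|\{x\in\ff:v\in x\}|}{n^{k-1}}.$$
The minimum and the maximum of $d_\ff(v)$ are denoted by $\delta(\ff)$ and $\Delta(\ff)$. For $k=2$, Hall's theorem shows that $\delta(\ff)\ge1/2$ forces a perfect matching. Here are two extensions of this fact.

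\begin{thm}[Daykin and H\"aggkvist \cite{DH}]\label{thmdh}
If $\delta(\ff)\ge1-1/k$, then $\ff$ has a perfect matching.
\end{thm}

\begin{thm}[Lo and Markstr\"om \cite{LM}]
If $k=3$, $\eps>0$, $n\ge n_0(\eps)$ and $\delta(\ff)\ge5/9+\eps$, then $\ff$ has a perfect matching.
\end{thm}

For a set $U$ of vertices, put
$$\aaa(U):=\{x\in V:x\cap U\ne\emptyset\}.$$
This family has no perfect matching if $|U|=n-1$. Spread such a $U$ among the parts as evenly as possible. Then $\delta(\aaa(U))\to1-(1-1/k)^{k-1}$ for fixed $k$ and $n\to\infty$, and $\delta(\aaa(U))\to1-1/e$ if both $n$ and $k$ tend to infinity. The bound in Theorem~\ref{thmdh}, on the other hand, tends to $1$.

\begin{prb}[Aharoni, Georgakopoulos and Spr\"ussel \cite{AGS}]\label{prbags}
Does every $k$-partite $k$-graph $\ff$ with $\delta(\ff)\ge1-1/e$ have a perfect matching?
\end{prb}

Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFH} related degree thresholds of this kind to tails of sums of independent random variables. The relevant inequality, conjectured by Feige \cite{Fe}, was proved recently \cite{FHW,NW}; see also \cite{L1,HN} and the exposition \cite{MS}. Combined with absorption and the nibble, it gives a positive answer to Problem~\ref{prbags} when $n$ is sufficiently large in terms of $k$.

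These two methods need $n$ to be much larger than $k$. If $k\gg n$, then two random words almost always intersect, and deleting the vertices of one edge destroys almost all other edges. For unrestricted $n$ and $k$ we know of no earlier bound better than Theorem~\ref{thmdh} and Proposition~\ref{propsimple}(a) below. For the Erd\H os Matching Conjecture, where the hypothesis concerns the number of edges, results uniform in $k$ were obtained very recently; see \cite{WL,L2}.

\subsection{Simple observations}

\begin{prop}\label{propsimple} Let $\ff\subset V$.
\begin{itemize}
\item[(a)] If $\mu(\ff)>1-1/n$, then $\ff$ has a perfect matching.
\item[(b)] For a new part $V_{k+1}$, the family $\ff\times V_{k+1}$ has the same density and minimum degree as $\ff$. It has a perfect matching if and only if $\ff$ does.
\item[(c)] $\sum_v(d_\ff(v)-\mu(\ff))^2\le n\mu(\ff)$, where $v$ runs over all vertices.
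\end{itemize}
\end{prop}
\begin{proof}
In (a), a random partition into $n$ words contains on average fewer than one word outside $\ff$. In (b), the new vertices have degree $\mu(\ff)\ge\delta(\ff)$. Part (c) is Bessel's inequality: the functions $x\mapsto d_\ff(x_i)-\mu(\ff)$ are the projections of the indicator of $\ff$ onto pairwise orthogonal subspaces.
\end{proof}

\subsection{Results}
Our main result answers Problem~\ref{prbags} for every $k$, apart from finitely many values of $n$.

\begin{thm}\label{thmmain}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all $k\ge2$, every $\ff\subset V$ with $\delta(\ff)\ge1-1/e$ has a perfect matching.
\end{thm}

Taking $n_0\ge3$ and using Proposition~\ref{propsimple}(a) for $n<n_0$, we obtain the following with $c=1-1/n_0$.

\begin{cor}\label{corall}
There is an absolute constant $c<1$ such that, for all $n$ and $k$, every $\ff\subset V$ with $\delta(\ff)\ge c$ has a perfect matching.
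\end{cor}

We also show that all obstructions with degree close to $1-1/e$ resemble $\aaa(U)$.

\begin{defn}
A family $\ff\subset V$ is {\em $\eta$-extremal} if $\mu(\ff)\le1-1/e+\eta$ and at least $(1-\eta)n$ vertices $v$ satisfy $d_\ff(v)\ge1-\eta$.
\end{defn}

\begin{thm}\label{thmstab}
For every $\eta>0$ there are $\eps>0$ and $n_1$ such that the following holds for all $n\ge n_1$ and $k\ge2$. If $\delta(\ff)\ge1-1/e-\eps$, then $\ff$ has a perfect matching or is $\eta$-extremal.
\end{thm}

{\bf Remarks.} Adding a part of colours gives a rainbow form of Theorem~\ref{thmmain}. If $n\ge n_0$ and each of $\ff_1,\ldots,\ff_n\subset V$ has minimum degree at least $1-1/e$, then there are pairwise disjoint $x^1\in\ff_1,\ldots,x^n\in\ff_n$.

The main tool is Lemma~\ref{lemred}, which glues parts together until boundedly many are left while almost preserving the minimum degree. Random pairings were used to lower the uniformity by Wen and Lv \cite{WL}, in their work on the Erd\H os Matching Conjecture. Here every single vertex has to be controlled, and so we repair the random pairing by switchings.\vskip+0.1cm

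{\bf Sharpness.} The families $\aaa(U)$ show that $1-1/e$ cannot be replaced by a smaller constant in Theorem~\ref{thmmain}. We do not settle Problem~\ref{prbags} for $3\le n<n_0$, and the proof gives no explicit value of $n_0$.\vskip+0.1cm

{\bf Structure of the paper.} Section~\ref{secbounded} proves Theorem~\ref{thmstab} for bounded $k$. Section~\ref{secred} contains the reduction of the number of parts and the general case of Theorem~\ref{thmstab}. Theorem~\ref{thmmain} is deduced in Section~\ref{secmain}. Constants in $O(\cdot)$ are absolute unless a subscript says otherwise.

\section{Results for bounded $k$}\label{secbounded}

\subsection{Near-equality in Feige's inequality}
We use Feige's inequality in the following form. It is the bound $\pp(S<\lambda)\ge(1-1/(\delta+b))^b$ established in \cite[Section~2]{MS}, with $\delta=1$ and with the variables shifted by $1$.

\begin{thm}[\cite{MS}]\label{thmfeige}
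Let $Y_1,\ldots,Y_k\ge-1$ be independent random variables of mean zero, each taking at most two values. Put $S=\sum_iY_i$ and $r=\E[1-S\mid S<1]\ge1$. Then $\pp(S<1)\ge(1-1/r)^{r-1}$.
\end{thm}

The right hand side decreases from $1$ to $1/e$ as $r$ grows. The tilting argument in the next proof is a continuous counterpart of the argument of Ling and Han, as presented in \cite{MS}.

\begin{lem}\label{lempoisson}
Consider a sequence of finite sums $S=\sum_iY_i$ of independent, finitely valued random variables $Y_i\ge-1$ of mean zero. Suppose that $\limsup\pp(S<1)\le1/e$. Then along a subsequence there are numbers $t\to\infty$ such that $N:=|\{i:Y_i>t\}|$ satisfies
$$\E N\to1\qquad\text{and}\qquad\pp(N=0,\ S>-t)\to0.$$
\end{lem}
\begin{proof}
The law of each $Y_i$ is a mixture of mean zero laws supported on at most two of its values. Condition on the components and apply Theorem~\ref{thmfeige}. The assumption forces $r\to\infty$ in probability. Therefore $\E\max\{1-S,0\}\ge\E r/e\to\infty$, and so $\E|S|\to\infty$.

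Put $h(y)=y^2/(1+|y|)$ and define $\sigma>0$ by $\sum_i\E h(Y_i/\sigma)=1$. Splitting each $Y_i$ according to whether $|Y_i|\le\sigma$, we get $\E|S|\le(\sqrt2+4)\sigma$. Thus $\sigma\to\infty$ and $S/\sigma$ is tight. Pass to a subsequence along which $S/\sigma$ converges in law to some $Z$, and the probability measures $h(y)\sum_i\pp(Y_i/\sigma\in dy)$ converge weakly on $[-1,\infty]$ to some $\kappa$. Note that $\kappa$ is supported on $[0,\infty]$.

Fix $\tau>0$. The function $(e^{-\tau y}-1+\tau y)/h(y)$ extends continuously to $[-1,\infty]$, and $0\le\E e^{-\tau Y_i/\sigma}-1\le e^{\tau/\sigma}-1\to0$. Hence $\log\E e^{-\tau S/\sigma}$ tends to
$$\psi(\tau):=\kappa(\{\infty\})\tau+\kappa(\{0\})\frac{\tau^2}2+\int_{(0,\infty)}(e^{-\tau y}-1+\tau y)\,\nu(dy),\qquad\nu:=\kappa/h.$$
The same statement for $2\tau$ gives uniform integrability, so $\E e^{-\tau Z}=e^{\psi(\tau)}$. This means that $Z$ is infinitely divisible with mean $-\kappa(\{\infty\})\le0$, Gaussian variance $\kappa(\{0\})$ and L\'evy measure $\nu$. We have $\pp(Z<0)\le1/e$. In particular, $\kappa$ is not concentrated at $\infty$, since that would give $Z=-1$. Thus $Z$ is not constant, and $\pp(Z<0)>0$.

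Let $\pp_\tau$ be the law with density proportional to $e^{-\tau Z}$, and define the following functions of $\tau$:
\begin{gather*}
p=\pp_\tau(Z<0),\qquad r=-\E_\tau[Z\mid Z<0],\qquad b=r+\E_\tau Z,\\
v=\Var_\tau Z,\qquad w=\Var_\tau(Z\mid Z<0).
\end{gather*}
The functions $p,r,b$ are positive and continuous on $[0,\infty)$, and $p\to1$ as $\tau\to\infty$. For $\tau>0$, differentiation gives
$$(\log p)'=b,\qquad r'=w,\qquad b'=w-v.$$
Under $\pp_\tau$ the variable $Z$ is infinitely divisible, with the same Gaussian variance and with L\'evy measure $e^{-\tau y}\nu(dy)$. Put $g(z)=\min\{z,0\}$. Gaussian integration by parts and the Mecke formula give
$$\Cov_\tau(Z,g(Z))=\kappa(\{0\})p+\int y\,\E_\tau[g(Z+y)-g(Z)]\,e^{-\tau y}\nu(dy)\le pv,$$
because $g(z+y)-g(z)$ is at most $y$ for $z<0$ and vanishes for $z\ge0$. The left hand side equals $p(w+rb)$. Therefore $-b'\ge rb>0$. Since $r$ is non-decreasing,
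$$1\le-\log p(0)=\int_0^\infty b\,d\tau\le\int_0^\infty\frac{-b'}r\,d\tau\le\frac{b(0)}{r(0)}\le1.$$
Equality holds throughout. So $\pp(Z<0)=1/e$, $\E Z=0$, and $r$ is a constant $a>0$. Then $w=0$, that is, $Z=-a$ almost surely on the event $Z<0$.

The variable $Z+a$ is thus non-negative and infinitely divisible, with an atom of mass $1/e$ at zero. Hence it is compound Poisson of rate $1$. It has no mass in $(0,a)$ and has mean $a$, so all its jumps equal $a$. Consequently, both $\nu$ and $\kappa$ are the unit mass at $a$.

Take $t=a\sigma/2$. Weak convergence to $\kappa$ gives
$$\E N\to1,\qquad\sum_i\E[Y_i/\sigma;\,Y_i>t]\to a,\qquad\sum_i\E[Y_i^2/\sigma^2;\,Y_i\le t]\to0.$$
So the sum of those $Y_i/\sigma$ for which $Y_i\le t$ tends to $-a$ in probability. This sum equals $S/\sigma$ when $N=0$.
\end{proof}

\subsection{Fractional matchings}
A {\it fractional matching} assigns non-negative weights to the edges so that the total weight at each vertex is at most $1$. It is {\it perfect} if all these totals equal $1$. We use duality as in \cite{AFH}.

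\begin{lem}\label{lemfrac}
For every $\eta>0$ there is $\eps>0$ such that, for all $n$ and $k$, every $\ff$ with $\delta(\ff)\ge1-1/e-\eps$ has a perfect fractional matching or is $\eta$-extremal.
\end{lem}
\begin{proof}
Take a sequence of counterexamples with $\eps\to0$. By the separation theorem, each has vertex weights $y(v)$ that sum to zero on every part and have positive sum on every edge. Scale them so that the smallest weight is $-1$, and assume that it occurs at $v_0\in V_1$. For a random word $x$ put $Y_i=y(x_i)$ and $S=\sum_{i\ge2}Y_i$. Then $\pp(S>1)\ge d_\ff(v_0)$, so Lemma~\ref{lempoisson} applies to $S$.

Let $U$ consist of the vertices outside $V_1$ of weight greater than $t$, so that $N=|x\cap U|$. We have $|U|/n\to1$, and $\pp(Y_i>t)\le1/t\to0$ for every $i$, including $i=1$. It follows that $\mu(\aaa(U))\to1-1/e$ and
$$\mu(\ff\setminus\aaa(U))\le\pp(Y_1>t)+\pp(N=0,\ S>-t)\to0.$$
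As $\mu(\ff)\ge\delta(\ff)$, we get $\mu(\ff)\to1-1/e$ and $\mu(\aaa(U)\setminus\ff)\to0$. Finally,
$$\frac1n\sum_{v\in U}(1-d_\ff(v))=\E[N;\,x\notin\ff]\le\sqrt{\E N^2\cdot\mu(\aaa(U)\setminus\ff)}\to0.$$
So $\ff$ is eventually $\eta$-extremal, a contradiction.
\end{proof}

\subsection{Perfect matchings}
Two standard tools are needed. The first is Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{thm}[\cite{Ka}]\label{thmkahn}
For all $k$ and $\gamma>0$ there is $\theta>0$ with the following property. If a $k$-graph has a fractional matching of total weight $W$ in which the edges through any two vertices weigh at most $\theta$ in total, then it has a matching of size at least $(1-\gamma)W$.
\end{thm}

The second is an absorbing lemma (cf.\ \cite{HPS,LM}), whose proof we recall.

\begin{lem}\label{lemabs}
For all $k$ and $\gamma>0$ there is $\gamma'>0$ such that the following holds for large $n$. If $\delta(\ff)\ge0.6$, then $\ff$ has a matching $M$ with $|M|\le\gamma n$ such that the union of $M$ and any at most $\gamma'n$ words, disjoint from $M$ and from each other, can be partitioned into edges of $\ff$.
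\end{lem}
\begin{proof}
A tuple of disjoint edges $(z^1,\ldots,z^k)$ {\it absorbs} a word $x$ if $(z^1_1,\ldots,z^k_k)\in\ff$ and each $z^i$ remains an edge when $z^i_i$ is replaced by $x_i$. If $x$ is disjoint from the tuple, then their union splits into $k+1$ edges. The links of two vertices in the same part intersect in density at least $0.2$. So a random $k$-tuple of words absorbs a given $x$ with probability at least some $c=c(k)>0$.

Choose $\lfloor\gamma_1n\rfloor$ tuples independently, where $\gamma_1\le\gamma/k$ is small in terms of $k$. By the Chernoff and Markov inequalities, with positive probability every word is absorbed by at least $c\gamma_1n/2$ of them, and only $O_k(\gamma_1^2n)\le c\gamma_1n/4$ of them meet another one. Let $M$ be the union of the tuples that are matchings of $\ff$ and meet no other tuple. With $\gamma'=c\gamma_1/4$, each of the given words can be assigned its own absorbing tuple.
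\end{proof}

In the next statement it is important that $\eps$ does not depend on $k$.

\begin{prop}\label{propbounded}
For every $\eta>0$ there is $\eps>0$ such that, for every $k$ and $n\ge n_1(k,\eta)$, every $\ff$ with $\delta(\ff)\ge1-1/e-\eps$ has a perfect matching or is $\eta$-extremal.
\end{prop}
\begin{proof}
Choose $\eps<0.01$ so that Lemma~\ref{lemfrac} holds with $\eta/2$ and $2\eps$. Suppose that $\ff$ is not $\eta$-extremal. Take $M$ from Lemma~\ref{lemabs} with $\gamma=\min\{\eps,\eta\}/(10k)$ and delete its vertices. The parts now have size $n'\ge(1-\gamma)n$. The density and the degrees have changed by at most $k\gamma$.

Select $m=\lfloor\sqrt n\rfloor$ vertices at random from each remaining part, and let $\ff_R$ be the induced family. We apply the bounded differences inequality. With probability $1-o(1)$, this changes the density and all degrees by $o(1)$, and the number of selected vertices with $d_\ff(v)\ge1-\eta$ is within $o(m)$ of its mean. In that case $\ff_R$ is not $\eta/2$-extremal and $\delta(\ff_R)\ge1-1/e-2\eps$, so $\ff_R$ has a perfect fractional matching $w_R$. Otherwise put $w_R=0$.

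Now $\frac{n'}m\E w_R$ is a fractional matching of total weight $(1-o(1))n'$, with weight at most $m/n'$ through any two vertices. By Theorem~\ref{thmkahn}, some matching covers all but $o(n)$ of the vertices outside $M$. The uncovered vertices are absorbed by $M$.
\end{proof}

\section{Reducing the number of parts}\label{secred}

Let $k$ be even. Split $\{1,\ldots,k\}$ into pairs, and for each pair $P=\{i,j\}$ choose a perfect matching $M_P\subset V_i\times V_j$. The product $V'=\prod_PM_P$ is a box with $k/2$ parts of size $n$, whose vertices are pairs of old vertices. A box obtained by repeating this operation is a {\it contraction} of $V$. We identify its words with the corresponding words of $V$. For $\ff\subset V$ we write $\ff'=\ff\cap V'$, and we measure the density and the degrees of $\ff'$ in $V'$. A perfect matching of $\ff'$ is a perfect matching of $\ff$.

\subsection{A random contraction}
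Choose the pairing and the matchings uniformly and independently. For $P=\{i,j\}$ and $(a,b)\in V_i\times V_j$, let $D_\ff(a,b)$ be the density of $\ff$ among the words that contain $a$, $b$ and a member of $M_Q$ for every pair $Q\ne P$. If $(a,b)\in M_P$, this is the degree of $(a,b)$ in $\ff'$. All norms are $L^2$-norms for the uniform probability measure.

\begin{lem}\label{lemrandom}
Let $n\ge3$ and $\ff\subset V$. There are functions $g_P$ on $V_i\times V_j$ with zero row and column sums such that $g_P$ does not depend on $M_P$ and $\E\sum_P\|g_P\|^2=O(\mu(\ff)/k)$. Moreover, with probability at least $0.99$,
\begin{align}
\mu(\ff')&=\mu(\ff)+O\big(\sqrt{\mu(\ff)/(kn)}\big),\label{eqmean}\\
D_\ff(a,b)&=d_\ff(a)+d_\ff(b)-\mu(\ff)+g_P(a,b)+O(k^{-1/2})\quad\text{for all }P,a,b.\label{eqdeg}
\end{align}
\end{lem}
\begin{proof}
Let $\sum_Sf_S$ be the Hoeffding decomposition of the indicator of $\ff$. Here $f_S$ depends only on the coordinates in $S$ and has mean zero in each of them, and $\sum_S\|f_S\|^2=\mu(\ff)$. Fix the pairing. We use the following standard computation: if a function $c$ on $V_i\times V_j$ has zero row and column sums, then its average over $M_P$ has mean zero and variance $\|c\|^2/(n-1)$.

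Let $f_S^P(a,b)$ be the average of $f_S$ over the words that define $D_\ff(a,b)$. It vanishes unless $S\setminus P$ is a union of pairs. If $S\setminus P$ is a union of $s$ pairs, then applying the computation to one pair at a time gives $\E\|f_S^P\|^2=(n-1)^{-s}\|f_S\|^2$. For distinct $S$ these functions are orthogonal when we average over $(a,b)$ and the matchings. Similarly, the averages $\bar f_S$ of $f_S$ over $V'$ are orthogonal, they vanish unless $S$ is a union of pairs, and $\E\bar f_S^2=(n-1)^{-|S|/2}\|f_S\|^2$ if it is. For $P=\{i,j\}$ put
$$\xi=\sum_{S\ne\emptyset}\bar f_S,\qquad\zeta_P=\sum_{S\supset P}\bar f_S,\qquad g_P=\sum_{S\supset P}f_S^P,\qquad g_i=\sum_{S\cap P=\{i\},\ S\ne\{i\}}f_S^P,$$
and define $g_j$ in the same way. Then $\mu(\ff')=\mu(\ff)+\xi$ and
$$D_\ff(a,b)=d_\ff(a)+d_\ff(b)-\mu(\ff)+g_P(a,b)+g_i(a)+g_j(b)+\xi-\zeta_P.$$

Consider the four quantities
$$n\xi^2,\qquad\sum_P\zeta_P^2,\qquad\sum_P\|g_P\|^2,\qquad\sum_i\sum_{v\in V_i}g_i(v)^2.$$
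A union $S$ of $s\ge1$ pairs contributes to the expectations of the first three with coefficients $n(n-1)^{-s}$, $s(n-1)^{-s}$ and $s(n-1)^{1-s}$ in front of $\|f_S\|^2$. A union of $s\ge1$ pairs and one further index contributes to the fourth with coefficient $n(n-1)^{-s}$. No other sets contribute. All these coefficients are $O(s2^{-s})$.

A given $S$ contains a pair of the random pairing with probability at most $\binom{|S|}2/(k-1)$. As $s^32^{-s}$ is bounded, each of the four quantities has expectation $O(\mu(\ff)/k)$. Markov's inequality gives \eqref{eqmean} and \eqref{eqdeg}.
\end{proof}

\subsection{Repairing the contraction}
For a set $U$ of vertices, write $q_i=|U\cap V_i|/n$ and $q(U)=\sum_iq_i^2$. In the next lemma, $\bb$ plays the role of the missing edges. The set $U$ and the family $\G$ are needed only in Section~\ref{secmain}, and they may be empty.

\begin{lem}\label{lemred}
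There is $\eps_0>0$ such that the following holds. Let $n\ge3$ and $0<\eps\le\eps_0$, and let $k\ge K\ge\eps^{-7}$, where $k$ and $K$ are powers of two. Let $|U|\le n$ and $q(U)\le\eps^2$. Let $\bb,\G\subset V$, where the members of $\G$ avoid $U$ and, if $U\ne\emptyset$, each member of $\bb$ has exactly one vertex in $U$. Put $\beta=\max\{\mu(\bb),1/n\}$.

Then $V$ has a contraction $V'$ with $K$ parts, in which no vertex contains two vertices of $U$, such that:
\begin{itemize}
\item[(i)] the set $U'$ of vertices that contain a vertex of $U$ satisfies $q(U')\le q(U)+O(1/K)$;
\item[(ii)] $\mu(\bb')\le\mu(\bb)+O(\eps\beta)$ and $\Delta(\bb')\le\Delta(\bb)+O(\eps)$;
\item[(iii)] all but $O(\eps n)$ vertices $w$ of $V'$ contain a vertex $v$ with $|d_{\bb'}(w)-d_\bb(v)|=O(\eps)$;
\item[(iv)] some $\G^*\subset\G'$ satisfies $\Delta(\G^*)\le\Delta(\G)+O(\eps)$ and
$$\mu(\G^*)\ge(1-O(\eps))\mu(\G)-O\big(\beta/(\eps^4K)\big).$$
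\end{itemize}
\end{lem}
\begin{proof}
We halve the number of parts repeatedly. In the description of one round, $k$, $U$, $\bb$ and $\G$ denote the current objects, while $\beta$ keeps its initial value. Put
$$\rho=\eps(K/k)^{1/8},\qquad\lambda=\frac1{k\rho^4}.$$
Then $1/k\le\lambda\le\rho^3$ and $k^{-1/2}\le\rho^3$. Over all rounds,
\begin{equation}\label{eqsums}
\sum\rho=O(\eps),\qquad\sum\lambda=O\big(1/(\eps^4K)\big),\qquad\sum1/k=O(1/K).
\end{equation}
We assume that $\mu(\bb)\le2\beta$ and that all $q_i\le1/4$. For small $\eps_0$, the estimates below show that this remains true in every round. We also keep a number $\Lambda$, initially $\Delta(\bb)$, such that
\begin{equation}\label{eqinv}
d_\bb(v)\le\Lambda+2q_i\qquad\text{for all }i\text{ and all }v\in V_i.
\end{equation}

Take a random contraction and apply Lemma~\ref{lemrandom} to $\bb$ and to $\G$. The functions $D_\bb$ and $D_\G$ will always refer to these initial random matchings. For $\ff\in\{\bb,\G\}$, call $(a,b)\in V_i\times V_j$ {\it $\ff$-irregular} if $|g_P(a,b)|>\rho$, or if both $d_\ff(a)$ and $d_\ff(b)$ differ from $\mu(\ff)$ by more than $\rho$.

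By Proposition~\ref{propsimple}(c), at most $n\mu(\ff)/\rho^2$ vertices have a degree that differs so much. Any two parts are paired with probability $1/(k-1)$. Hence the densities $\theta_P(\ff)$ of $\ff$-irregular pairs satisfy
\begin{equation}\label{eqirr}
\E\sum_P\theta_P(\ff)=O(\lambda\mu(\ff)).
\end{equation}
Likewise, $\E\sum_Pq_iq_j\le1/k$. When \eqref{eqdeg} holds, every row or column average of $D_\ff$ is within $\rho$ of the degree of the corresponding vertex. Moreover, for an $\ff$-regular pair, $D_\ff(a,b)$ is within $3\rho$ of $d_\ff(a)$ or of $d_\ff(b)$.\vskip+0.1cm

{\bf Separating $U$.} In each $M_P$, assign to the pairs $(a,b)$ with both ends in $U$ distinct, uniformly random pairs $(a',b')$ with no end in $U$. There are enough of them because $q_i+q_j\le1$. Replace $(a,b),(a',b')$ by $(a,b'),(a',b)$, and call the result $\tilde M_P$. The expected number of changed pairs, over all $P$, is $O(n/k)$.

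By symmetry, a given pair $(a,b)$ with $a\in U$, $b\notin U$ belongs to $\tilde M_P\setminus M_P$ with probability $q_j/(n(1-q_j))$. A given pair with no end in $U$ never belongs to $\tilde M_P\setminus M_P$, and it belongs to $M_P\setminus\tilde M_P$ with probability $q_iq_j/(n(1-q_i)(1-q_j))$. This has three consequences.

First, a word of $\bb$ can enter the box only if the pair containing its unique vertex of $U$ is new. The part paired with a given one has $\E q_j\le1/(k-1)$. So the words of $\bb$ that enter have expected density $O(\beta/k)$. Second, the words of $\G$ that leave the box have expected density $O(\mu(\G)\E\sum_Pq_iq_j)=O(\mu(\G)/k)$. Third, each pair lies in $\tilde M_P$ with probability at most $2/n$, independently of the matchings $M_Q$, $Q\ne P$. By \eqref{eqirr}, the expected number of $\bb$-irregular pairs in all the $\tilde M_P$ is therefore $O(\beta\lambda n)$. Similarly, the expected number of $\G$-irregular pairs in all the $M_P$ is $O(\mu(\G)\lambda n)$.

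Fix an outcome for which \eqref{eqmean} and \eqref{eqdeg} hold for both families, and each quantity whose expectation we have bounded is at most $100$ times its expectation.\vskip+0.1cm

{\bf Switching.} Call $(a,b)\in V_i\times V_j$ {\it good} if at most one of its ends is in $U$ and
$$D_\bb(a,b)\le\Lambda+2q_i+2q_j+3\rho.$$
Every $\bb$-regular pair with at most one end in $U$ is good. Thus the pairs that are not good have density $O(\lambda)<\rho^2/16$ in $V_i\times V_j$, and all the $\tilde M_P$ together contain $O(\beta\lambda n)$ of them.

Every vertex lies in at least $\rho n/4$ good pairs. Indeed, let $a\in V_i$. Average $D_\bb(a,b)$ over all $b\in V_j$ if $a\notin U$, and over $b\in V_j\setminus U$ if $a\in U$. The average exceeds the row average by at most $2q_j$, so it is at most $\Lambda+2q_i+2q_j+\rho$. Since $0\le D_\bb\le1$, at least a $\rho/2$ proportion of these $b$ exceed the average by at most $\rho$.

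Suppose that $(a,b)\in\tilde M_P$ is not good, and write $\bar v$ for the current partner of $v$. The sets
$$X=\{a'\in V_i:(a,\bar a')\text{ is good}\},\qquad Y=\{b'\in V_j:(\bar b',b)\text{ is good}\}$$
have size at least $\rho n/4$, and $a\notin X$, $b\notin Y$. Hence $X\times Y$ contains a good pair $(a',b')$. If $a'$ and $b'$ are partners, replace $(a,b),(a',b')$ by $(a,b'),(a',b)$. Otherwise replace
$$(a,b),\ (a',\bar a'),\ (\bar b',b')\qquad\text{by}\qquad(a,\bar a'),\ (\bar b',b),\ (a',b').$$
All new pairs are good. Repeating this, we make all matched pairs good at the cost of changing $O(\beta\lambda n)$ pairs. The resulting matchings define the contraction of this round.\vskip+0.1cm

{\bf The effect of one round.} Changing one pair changes a density, or the degree of a vertex in another part, by at most $1/n$. In total $O(\lambda n)$ pairs were changed. So each new vertex $(a,b)$ has degree $D_\bb(a,b)+O(\lambda)$ in the new family $\bb$. The new part contains $(q_i+q_j)n$ vertices of the new set $U$. Hence \eqref{eqinv} holds again with $\Lambda+O(\rho)$, and $q(U)$ grows by $2\sum_Pq_iq_j=O(1/k)$.

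By \eqref{eqmean} and $\beta\ge1/n$, the density of $\bb$ grows by at most $O(\beta/\sqrt k+\beta/k+\beta\lambda)=O(\rho\beta)$. All but $O(\lambda n)$ new vertices are $\bb$-regular pairs, and the degree of such a vertex is within $O(\rho)$ of the old degree of one of its ends.

As the new $\G$, take the words of $\G$ that lie both in the initial random contraction and in the final one, and contain no $\G$-irregular matched pair. The maximum degree grows by at most $3\rho$. The density drops by at most
$$O\Big(\sqrt{\mu(\G)/(kn)}+\lambda\mu(\G)+\beta\lambda\Big)=O\big(\rho\mu(\G)+\beta\lambda\big),$$
where we used $\sqrt{\mu(\G)/(kn)}\le\rho\mu(\G)+1/(\rho kn)$.

Summing over the rounds with \eqref{eqsums} gives (i) and (iv). It gives (ii), since all $q_i=O(\eps)$ by (i). It gives (iii), since an exceptional vertex of one round lies in just one final vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmstab}]
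We may assume that $\eta<1/6$. Let $\eps_1$ be given by Proposition~\ref{propbounded} for $\eta/2$. Take $\eps$ sufficiently small in terms of $\eps_1$ and $\eta$, and let $K$ be the least power of two with $K\ge\eps^{-7}$. By Proposition~\ref{propsimple}(b), we may add parts so that $k\ge K$ is a power of two. This does not affect the conclusion, because the added vertices have degree $\mu(\ff)$, which is less than $1-\eta$ in an $\eta$-extremal family.

Suppose that $\ff$ has no perfect matching. Apply Lemma~\ref{lemred} with $\bb=V\setminus\ff$ and with $U$, $\G$ empty. By (ii), $\delta(\ff')\ge1-1/e-\eps_1$. As $\ff'$ has $K$ parts and no perfect matching, it is $\eta/2$-extremal for $n\ge n_1(K,\eta/2)$. Now (ii) gives $\mu(\ff)\le\mu(\ff')+O(\eps)$. By (iii), at least $(1-\eta/2-O(\eps))n$ vertices have degree at least $1-\eta/2-O(\eps)$ in $\ff$. So $\ff$ is $\eta$-extremal.
\end{proof}

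\section{Proof of Theorem~\ref{thmmain}}\label{secmain}

Suppose that there is a sequence of counterexamples $\ff$ with $n\to\infty$. All $o(\cdot)$ terms refer to this sequence and are uniform over the vertices. By adding parts, we may assume that $k\ge n$ is a power of two. By Theorem~\ref{thmstab}, $\mu(\ff)\le1-1/e+o(1)$, and there is a set $U_0$ of $(1-o(1))n$ vertices of degree $1-o(1)$. Put $\alpha=1/100$, and let $\eps>0$ be a sufficiently small absolute constant.

For a set $U$ of vertices, let $\T(U)$ be the family of words with exactly one vertex in $U$. We shall build a perfect matching from edges in $\T(U)$ and a few edges that avoid $U$.

\begin{cla}\label{claU}
There is a set $U$ of $n-j$ vertices, $0\le j=o(n)$, with $q(U)=o(1)$ and the following properties. The family $\bb:=\T(U)\setminus\ff$ satisfies
$$\mu(\bb)=o(1),\qquad\Delta(\bb)\le1/e-\alpha+o(1).$$
If $j\ge1$, then $\G:=\ff\setminus\aaa(U)$ satisfies $\Delta(\G)\le\alpha$ and $\mu(\G)\ge j/(3n)$.
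\end{cla}
\begin{proof}
We have $\mu(\aaa(U_0)\setminus\ff)\le\frac1n\sum_{v\in U_0}(1-d_\ff(v))=o(1)$. Therefore
$$1/e-o(1)\le1-\mu(\aaa(U_0))\le\exp\big(-|U_0|/n-q(U_0)/2\big).$$
It follows that $q(U_0)=o(1)$ and $\mu(\aaa(U_0))=1-1/e+o(1)$. Thus $\G_0:=\ff\setminus\aaa(U_0)$ has density $o(1)$. By Proposition~\ref{propsimple}(c), the set $U_1$ of vertices with $d_{\G_0}(v)\ge\alpha$ has size $o(n)$.

Put $U=U_0\cup U_1$. If $|U|>n$, remove $o(n)$ vertices of $U_0$ from $U$ to make $|U|=n$. The sets $U$ and $U_0$ differ in $o(n)$ vertices, so $q(U)=o(1)$ and $\mu(\bb)=o(1)$. Take a random word through any given vertex $v$. With probability $1-o(1)$ its other vertices avoid $U\triangle U_0$, and the number of them that lie in $U$ is asymptotically Poisson with mean $1$. In particular, $d_{\T(U)}(v)=1/e+o(1)$.

It is therefore enough to show that $v$ has degree at least $\alpha-o(1)$ in $\ff\cap\T(U)$. For $v\in U_0$ this follows from $d_\ff(v)=1-o(1)$, and for $v\in U_1$ it follows from $d_{\G_0}(v)\ge\alpha$. For any other $v$, the edges that avoid $U$ contribute at most $\alpha+o(1)$ to its degree, and those with two or more vertices in $U$ contribute at most $1-2/e+o(1)$. This leaves $1/e-\alpha-o(1)>\alpha$.

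Now let $j\ge1$. Then $U=U_0\cup U_1$, which gives $\Delta(\G)\le\alpha$. Let $q_i$ be the largest of $q_1,\ldots,q_k$. Using $\log(1-q_l)\ge-q_l/(1-q_i)$, we get
$$\prod_{l\ne i}(1-q_l)\ge\exp\Big(-\frac{1-j/n-q_i}{1-q_i}\Big)\ge\exp\Big(-1+\frac jn\Big)\ge\frac1e+\frac j{en}.$$
The left hand side is the proportion of words that avoid $U$ among those through a vertex $v\in V_i\setminus U$. Since $d_\ff(v)\ge1-1/e$, every such $v$ has $d_\G(v)\ge j/(en)$. Hence $\mu(\G)\ge(1-q_i)j/(en)\ge j/(3n)$.
\end{proof}

\begin{cla}\label{clabalance}
After a contraction and the deletion of the vertices of $j$ disjoint edges, we may assume that $|U|$ equals the size of the parts, that the number of parts is a power of two tending to infinity, and that
\begin{equation}\label{eqstate}
q(U)=o(1),\qquad\mu(\bb)=o(1),\qquad\Delta(\bb)\le1/e-\alpha+O(\eps).
\end{equation}
\end{cla}
\begin{proof}
There is nothing to do if $j=0$. Otherwise let $K$ be the power of two with $\eps n/(2j)<K\le\eps n/j$. Then $K\le k$ and $K\to\infty$. Apply Lemma~\ref{lemred} to $U$, $\bb$ and $\G$. Note that $\bb'=\T(U')\setminus\ff'$. As $\beta=o(1)$, we have $\beta/(\eps^4K)=o(j/n)$. So, after discarding some edges, (iv) gives a family $\G^*\subset\ff'$ that avoids $U'$ and satisfies
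$$\frac j{4n}\le y:=\mu(\G^*)\le\frac j{3n},\qquad\Delta(\G^*)\le2\alpha.$$

For a random word $x\in V'$, put $Z=\sum_{i=1}^K(d_{\G^*}(x_i)-y)$. The summands are independent, have mean zero and are at most $2\alpha$ in absolute value. Proposition~\ref{propsimple}(c) gives $\E Z^2\le y$, and so $\E Z^4\le3y^2+4\alpha^2y$. Consequently,
$$\E\Big[\sum_{v\in x}d_{\G^*}(v)\ \Big|\ x\in\G^*\Big]\le Ky+\big(\E Z^4/y\big)^{1/4}\le\eps+(3y+4\alpha^2)^{1/4}<\frac14.$$
Thus an edge of $\G^*$ meets on average at most $n^{K-1}/4$ edges of $\G^*$, itself included. By Tur\'an's theorem, $\G^*$ contains $4yn\ge j$ pairwise disjoint edges.

Delete the vertices of $j$ of them. Each part now has $n-j=|U'|$ vertices, and no vertex of $U'$ has been deleted. The remaining box contains a proportion $(1-j/n)^K\ge1-\eps$ of the words of $V'$. So \eqref{eqstate} follows from (i) and (ii).
\end{proof}

Let $L$ be the least power of two with $L\ge\eps^{-7}$. Apply Lemma~\ref{lemred} once more, with $K=L$ and with $\G$ empty. We keep the notation $n$, $U$, $\ff$, $\bb$ for the resulting objects. There are now $L$ parts, $|U|=n\to\infty$, all $q_i=O(\eps)$, and the bounds on $\bb$ in \eqref{eqstate} still hold. Every vertex has degree $1/e+O(\eps)$ in $\T(U)$. Therefore
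\begin{equation}\label{eqfinal}
\delta(\ff\cap\T(U))\ge\alpha/2.
\end{equation}

Pass to a subsequence along which each of $q_1,\ldots,q_L$ converges. Call a vertex {\it exceptional} if $d_\bb(v)>\sqrt{\mu(\bb)}$, or if it lies in $U\cap V_i$ for some $i$ with $q_i\to0$. Since $L$ is a constant, there are $o(n)$ exceptional vertices. By \eqref{eqfinal}, we can cover them greedily by $o(n)$ disjoint edges of $\ff\cap\T(U)$. Delete the vertices of these edges.

Let $n'$ be the new size of the parts, and let $u_i$ be the number of vertices of $U$ left in $V_i$. Then $\sum_iu_i=n'$, and each $u_i$ is either zero or $\Omega(n)$. The $l$-th part has $\sum_{i\ne l}u_i$ vertices left outside $U$. Split them into groups of sizes $u_i$, $i\ne l$. For each $i$ with $u_i>0$, the $u_i$ vertices of $U\cap V_i$ and the corresponding groups in the other parts form a box contained in $\T(U)$. These boxes partition the remaining vertices.

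In the $i$-th box, each vertex lies in at most $\sqrt{\mu(\bb)}\,n^{L-1}=o(u_i^{L-1})$ words outside $\ff$. By Theorem~\ref{thmdh}, $\ff$ has a perfect matching in each box. Together with the edges deleted earlier, these give a perfect matching of the original family, a contradiction. \qed

\section{Final remarks}

Problem~\ref{prbags} is trivial for $n\le2$ by Proposition~\ref{propsimple}(a). It remains open for $3\le n<n_0$, where we only have the constant of Corollary~\ref{corall}. Lemma~\ref{lemred} holds for all $n\ge3$. It shows that, for any $n$, a counterexample with minimum degree greater than $1-1/e+\gamma$ would give a counterexample with at most $O(\gamma^{-7})$ parts.

The precise value $1-1/e$ was used only to bound $\mu(\G)$ in Claim~\ref{claU}. An exact threshold would require handling the case in which very few edges avoid $U$. For large $k$ this looks delicate, since deleting one atypical edge may isolate a vertex.

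\begin{prb}
For $n\ge n_0$ and every $k$, determine the largest minimum degree of a $k$-partite $k$-graph with parts of size $n$ and no perfect matching.
\end{prb}

\begin{thebibliography}{99}
\bibitem{AGS} R. Aharoni, A. Georgakopoulos and P. Spr\"ussel, {\it Perfect matchings in $r$-partite $r$-graphs}, European J. Combin. 30 (2009), 39--42.

\bibitem{AFH} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, {\it Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels}, J. Combin. Theory Ser. A 119 (2012), 1200--1215.

\bibitem{DH} D.E. Daykin and R. H\"aggkvist, {\it Degrees giving independent edges in a hypergraph}, Bull. Austral. Math. Soc. 23 (1981), 103--109.

\bibitem{Fe} U. Feige, {\it On sums of independent random variables with unbounded variance and estimating the average degree in a graph}, SIAM J. Comput. 35 (2006), 964--984.

\bibitem{FHW} W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, {\it Sharp small-deviation inequalities for sums of independent nonnegative random variables}, arXiv:2607.23980.

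\bibitem{HPS} H. H\`an, Y. Person and M. Schacht, {\it On perfect matchings in uniform hypergraphs with large minimum vertex degree}, SIAM J. Discrete Math. 23 (2009), 732--748.

\bibitem{HN} Y. Han and Z. Nie, {\it A sharp refinement of Samuels' inequality via cap moves}, arXiv:2608.22816.

\bibitem{Ka} J. Kahn, {\it A linear programming perspective on the Frankl--R\"odl--Pippenger theorem}, Random Structures Algorithms 8 (1996), 149--157.

\bibitem{L1} Z. Ling, {\it On Samuels' conjecture}, arXiv:2608.18392.

\bibitem{L2} Z. Ling, {\it On the Erd\H os matching conjecture and its rainbow version}, arXiv:2612.27190.

\bibitem{LM} A. Lo and K. Markstr\"om, {\it Perfect matchings in 3-partite 3-uniform hypergraphs}, J. Combin. Theory Ser. A 127 (2014), 22--57.

\bibitem{MS} A. Milojevi\'c and B. Sudakov, {\it Perfect matchings in hypergraphs and Feige's inequality}, arXiv:2610.10380.

\bibitem{NW} Z. Nie and J. Wei, {\it On Feige's conjecture}, arXiv:2607.24528.

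\bibitem{WL} J. Wen and B. Lv, {\it The Erd\H os matching theorem for large $s$}, arXiv:2612.23585.
\end{thebibliography}
\end{document}
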